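\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\begin{document}
\title{A short proof of the correlation distribution of the Niho-type decimation $d=3(p^m-1)+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiong and Yan determined the cross-correlation distribution of the decimation $d=3(p^m-1)+1$ for all primes $p\ge5$. Their proof uses complete weight enumerators of Zetterberg and Melas codes, the MacWilliams identity and the zeta function of a K3 surface. We give a short proof that uses no coding theory. Its key step is the fact that every monic quadratic over $\F_q$ comes from exactly two elements of $\F_{q^2}\sqcup(\F_q\times\F_q)$. The problem reduces to one double character sum, whose value follows in a few lines from the known point count of the K3 surface. In an appendix we also evaluate this sum directly, by means of one elliptic curve with complex multiplication, so the K3 surface can be avoided as well.
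\end{abstract}

\section{Introduction}

Fix a prime $p$ and put $q=p^m$ and $\omega_p=e^{2\pi\sqrt{-1}/p}$. Take a $p$-ary $m$-sequence $\{s(t)\}$ of period $q^2-1$ and an integer $d$ prime to $q^2-1$. The cross correlation of $\{s(t)\}$ with its decimation $\{s(dt)\}$ is
\[
C_d(\tau)=\sum_{t=0}^{q^2-2}\omega_p^{s(t+\tau)-s(dt)},\qquad 0\le\tau\le q^2-2 .
\]
A basic question in sequence design is which values $C_d(\tau)$ takes, and how often. Much of the work on it concerns the decimations $d=s(q-1)+1$, introduced by Niho \cite{Niho} for $p=2$ and studied by Rosendahl \cite{R} for odd $p$. See \cite{LZ} for a survey and \cite{HKL,XLZH26,XY26} for recent progress.

For $s=3$ there are at most six values. Their frequencies were found for $p=2$ by Dobbertin et al.\ \cite{DFHR} and Xia et al.\ \cite{XLZH16}, and for $p=3$ by Xia et al.\ \cite{XLZH17}. The case $p\ge5$, listed as open in \cite{LZ}, was settled by Xiong and Yan \cite{XY}. We know of no other proof of their theorem, and our purpose is to give a simpler one.

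Two quantities enter the statement. With $\eta$ the quadratic character of $\F_q$ and $\eta(0)=0$, the first is
\[
\lambda_q=\sum_{x\in\F_q}\eta\big((x^2-4)(2x+1)(2x+5)\big),
\]
which is evaluated in Lemma \ref{lem:lambda}. The second is $A_q$. For $p=5$ put $A_q=q$. For $p\ge7$ put $A_q=\beta_1^m+\beta_2^m$, where $\beta_1,\beta_2$ are the roots of $X^2-A_pX+\leg{p}{15}p^2$ and, with integers $x,y$,
\begin{equation}\label{eq:Ap}
A_p=\begin{cases}
0&\text{if } p\equiv7,11,13,14\pmod{15},\\
2x^2+2xy-7y^2&\text{if } p\equiv1,4\pmod{15},\quad p=x^2+xy+4y^2,\\
x^2+8xy+y^2&\text{if } p\equiv2,8\pmod{15},\quad p=2x^2+xy+2y^2.
\end{cases}
\end{equation}

\begin{theorem}[Xiong and Yan \cite{XY}]\label{main}
Let $p\ge5$, $q=p^m$ and $d=3(q-1)+1$, and suppose that $\gcd(d,q^2-1)=1$. Put $b_3=q+2$ if $q\equiv2\pmod3$, and $b_3=q$ otherwise. Then $C_d(\tau)$ has the distribution
\[
\renewcommand{\arraystretch}{1.25}
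\begin{array}{c|l}
\text{value}&\text{frequency}\\ \hline
-q-1&\frac12q^2-\frac13q-\frac16b_3q+N_4+4N_5\\
-1&-\frac12q+\frac12b_3q-4N_4-15N_5-1\\
q-1&\frac12q^2+q-\frac12b_3q+6N_4+20N_5\\
2q-1&-\frac16q+\frac16b_3q-4N_4-10N_5\\
3q-1&N_4\\
4q-1&N_5
\end{array}
\]
where, for $p=5$,
\[
6N_4=q-(-1)^m,\qquad 120N_5=q^2-q\big(7+4(-1)^m\big)+10(-1)^m,
\]
and, for $p\ge7$,
\begin{align*}
6N_4&=q-4+3\leg5p^m+3\leg{-15}p^m+\lambda_q,\\
120N_5&=q^2-q\left(6+4\leg p3^m\right)+16-20\leg5p^m-15\leg{-15}p^m-10\lambda_q-A_q .
\end{align*}
\end{theorem}

\begin{example}
For $q=17$ we have $b_3=19$, $\lambda_q=-7$ and $A_q=-14$. The theorem gives the values $-18,-1,16,33,50,67$ with frequencies $98,103,66,17,1,3$.
\end{example}

We keep the outline of \cite{DFHR,XLZH16,XLZH17,XY}. Four linear relations leave only $N_4$ and $N_5$ unknown, and these count five-term zero sums on the unit circle of $\F_{q^2}$. Our treatment of $\lambda_q$ and $N_4$ is a condensed form of that in \cite{XY}. The proof differs in three places.

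The main one is $N_5$. In \cite{XY} the complete weight enumerators of the Zetterberg and Melas codes are related by two applications of the MacWilliams identity. A coefficient is then extracted, and Melas codewords of seven patterns are counted. We instead count \emph{ordered} zero sums with repetitions allowed. Cutting such a sum into two pairs and a single term gives a character sum over $\F_{q^2}$ whose summand depends only on the characteristic polynomial of the variable. It can therefore be replaced at once by a sum $V$ over $\F_q\times\F_q$ (Lemma \ref{lem:T}). The repetitions cost nothing, since they have already been counted for $N_4$.

Second, all four linear relations come from one count of polynomials with prescribed roots (Lemma \ref{lem:mom}), so we need neither power moments nor the equation $(y+1)^d-y^d=1$. The symmetry of the polynomials that we use is familiar from \cite{HKL,XLZH26}, and prescribed sets of four roots are counted in \cite{XY26} for $s=4$.

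Third, the K3 surface is no longer essential. We prove the formula for $V$ in two independent ways, and either one suffices. The quicker way quotes the point count of Peters, Top and van der Vlugt \cite{PTV}, which is also quoted in \cite{XY} and is the origin of $A_q$. The other uses only changes of variables and classical facts about elliptic curves.

Section \ref{pre} contains the elementary tools. Section \ref{sec:dis} reduces Theorem \ref{main} to $N_4$ and $N_5$, which are found in Sections \ref{sec:N4} and \ref{sec:N5}. After some remarks in Section \ref{sec:con}, the Appendix gives the direct evaluation of $V$.

\section{Preliminaries}\label{pre}

From now on $p\ge5$. Summation variables run over $\F_q$ unless another range is shown. The bracket $[\,\cdot\,]$ is $1$ if the statement inside holds and $0$ if not. We put
\[
\chi=\eta(-3)=\leg p3^m,\qquad \delta=[p=5],
\]
so that $b_3=q+1-\chi$. Note that $\eta(c)=\leg cp^m$ for every integer $c$.

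\subsection{Character sums and elliptic curves}

We use two standard facts. The first is \cite[Theorem 5.48]{LN}:
\begin{equation}\label{eq:quad}
\sum_x\eta\big((x-c_1)(x-c_2)\big)=-1+q\,[c_1=c_2]\qquad(c_1,c_2\in\F_q).
\end{equation}
In particular, the function
\[
h(t)=\eta\big(t(t-4)\big)\qquad\text{satisfies}\qquad h(0)=0,\quad h(1)=\chi,\quad \sum_th(t)=-1 .
\]
The second is Hasse's theorem \cite[Ch.~V]{Sil1}. An elliptic curve $y^2=f(x)$ over $\F_\ell$, with $f$ cubic and $\ell$ odd, has complex conjugate Frobenius eigenvalues $\pi,\bar\pi$ with $\pi\bar\pi=\ell$, and
\begin{equation}\label{eq:hasse}
\sum_{x\in\F_{\ell^k}}\eta_{\ell^k}\big(f(x)\big)=-\pi^k-\bar\pi^k\qquad(k\ge1),
\end{equation}
where $\eta_{\ell^k}$ is the quadratic character of $\F_{\ell^k}$.

\begin{lemma}\label{lem:lambda}
If $p=5$, then $\lambda_q=-1-(-1)^m$. If $p\ge7$, then $\lambda_q=-1-\alpha_1^m-\alpha_2^m$, where $\alpha_1,\alpha_2$ are the roots of $X^2+(n_p-p)X+p$ and $n_p$ is the number of solutions of $y^2=x(x-5)(x+27)$ in $\F_p^2$.
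\end{lemma}

\begin{proof}
For $p=5$ the quartic in $\lambda_q$ is $4x(x+2)(x-2)^2$, so $\lambda_q=-1-\eta(8)$ by \eqref{eq:quad}. For $p\ge7$ substitute $2x+1=-60/(z+15)$ with $z\ne-15$. This omits only $x=-1/2$, whose term is zero, and turns the quartic into $900\,z(z-5)(z+27)/(z+15)^4$. At $z=-15$ the cubic $z(z-5)(z+27)$ equals $60^2$. Hence $\lambda_q=-1+\sum_z\eta(z(z-5)(z+27))$, and \eqref{eq:hasse} applies.
\end{proof}

\subsection{Quadratic polynomials and the unit circle}

For $\xi\in\F_{q^2}$ write $\bar\xi=\xi^q$. The unit circle $U=\{u\in\F_{q^2}:u\bar u=1\}$ is a group of order $q+1$.

\begin{lemma}\label{lem:two}
A polynomial $X^2-tX+n\in\F_q[X]$ equals $(X-\xi)(X-\bar\xi)$ for exactly $1-\eta(t^2-4n)$ elements $\xi\in\F_{q^2}$. It equals $(X-x)(X-y)$ for exactly $1+\eta(t^2-4n)$ pairs $(x,y)\in\F_q\times\F_q$.
\end{lemma}

\begin{proof}
The two counts are $(2,0)$ if the polynomial is irreducible, $(1,1)$ if it has a double root, and $(0,2)$ otherwise.
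\end{proof}

The next lemma is a form of the root criterion used in \cite[Section IV]{XY}.

\begin{lemma}\label{lem:r}
The number of pairs $(u,v)\in U^2$ with $u+v=\xi$ is $r(\xi)=1-h(\xi\bar\xi)+q\,[\xi=0]$.
\end{lemma}

\begin{proof}
This is clear for $\xi=0$. Otherwise put $n=\xi\bar\xi$, $u=\xi\zeta$ and $v=\xi(1-\zeta)$. Then $u,v\in U$ means that $\zeta\bar\zeta=1/n$ and $\zeta+\bar\zeta=1$. By Lemma \ref{lem:two} there are $1-\eta(1-4/n)=1-h(n)$ such $\zeta$.
\end{proof}

\section{Correlation distribution of $d=3(q-1)+1$}\label{sec:dis}

Since $d=3(q+1)-5$, the hypothesis of Theorem \ref{main} gives $\gcd(5,q+1)=1$. For $a\in\F_{q^2}$ let $N(a)$ be the number of distinct roots in $U$ of
\[
F_a(z)=z^5+\bar az^3+az^2+1,
\]
and let $N_i$ be the number of $a\in\F_{q^2}$ with $N(a)=i$. We first recall Niho's reduction \cite{Niho,R}.

\begin{lemma}\label{lem:niho}
The values $C_d(\tau)$, counted with multiplicity, are the numbers $q(N(a)-1)-1$ with $a\in\F_{q^2}^*$.
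\end{lemma}

\begin{proof}
Write $s(t)=\tr(c\alpha^t)$, where $\alpha$ is primitive, $c\ne0$ and $\tr$ is the trace to $\F_p$. Choose $e$ with $ce^d=-1$ and put $\alpha^t=ex$. Then
\[
C_d(\tau)=\sum_{x\in\F_{q^2}^*}\omega_p^{\tr(ax+x^d)},
\]
where $a=ce\alpha^\tau$ runs once over $\F_{q^2}^*$. The $q+1$ cosets $\xi\F_q^*$ correspond bijectively to the elements $z=\xi^{q-1}$ of $U$. As $d\equiv1\pmod{q-1}$, the coset of $\xi$ contributes $q-1$ if $a\xi+\xi^d$ has trace zero over $\F_q$, and $-1$ otherwise. That trace is $\xi(a+\bar az+z^3+z^{-2})=\xi z^{-2}F_a(z)$.
\end{proof}

Call a monic polynomial $g=z^k+c_1z^{k-1}+\dots+c_k$ over $\F_{q^2}$ \emph{self-inversive} if $g^\dagger=z^k\bar g(1/z)$ is a constant multiple of $g$. With $c_0=1$, this says that
\begin{equation}\label{eq:si}
c_{k-i}=c_k\bar c_i\qquad(0\le i\le k),
\end{equation}
and in particular $c_k\in U$. The operation $\dagger$ is multiplicative, and $(z-u)^\dagger=-\bar u(z-u)$ for $u\in U$. So $g$ is self-inversive if and only if $(z-u)g$ is.

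Let $\cF$ be the set of self-inversive quintics with $c_1=0$. Since $u\mapsto u^5$ permutes $U$, \eqref{eq:si} shows that each member of $\cF$ equals
\[
u^5F_a(z/u)=z^5+\bar au^2z^3+au^3z^2+u^5
\]
for a unique $(a,u)\in\F_{q^2}\times U$. Therefore
\begin{equation}\label{eq:F}
\text{exactly $(q+1)N_i$ members of $\cF$ have exactly $i$ distinct roots in $U$.}
\end{equation}

\begin{lemma}\label{lem:mom}
The sums $M_k=\sum_{i=0}^5\binom ikN_i$ satisfy
\[
M_0=q^2,\qquad M_1=q(q+1),\qquad M_2=\frac{q(q+1)}2,\qquad M_3=\frac{q(b_3-1)}6 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $(q+1)M_k$ counts the pairs $(Z,f)$ in which $Z$ is a $k$-subset of $U$ and $f\in\cF$ vanishes on $Z$. Fix $Z$, and let $\sigma$ be the sum of its elements. The possible $f$ are the products $g\prod_{u\in Z}(z-u)$, where $g$ is self-inversive of degree $5-k$ with $c_1=\sigma$. We count these $g$ by \eqref{eq:si}.

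In degrees $5$, $4$ and $3$ the constant term is any element of $U$. There are then $q^2$, $q$ and $1$ choices for $c_2$ respectively, and $g$ is determined. So $M_k=\binom{q+1}kq^{2-k}$ for $k\le2$.

In degree $2$ we need $c_2\in U$ with $\sigma=c_2\bar\sigma$, which gives $1+q\,[\sigma=0]$ choices. There are $(q+1)r(1)=(q+1)(1-\chi)$ triples in $U^3$ with sum zero. Their entries are distinct, because $2u+v=0$ would give $4=1$ on taking norms. Hence $6M_3=q(q-1)+q(1-\chi)=q(b_3-1)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Solving the triangular system of Lemma \ref{lem:mom} gives
\begin{align*}
N_3&=M_3-4N_4-10N_5,&N_1&=M_1-2M_2+3M_3-4N_4-15N_5,\\
N_2&=M_2-3M_3+6N_4+20N_5,&N_0&=M_0-M_1+M_2-M_3+N_4+4N_5 .
\end{align*}
We have $N(0)=1$, so by Lemma \ref{lem:niho} the value $q(i-1)-1$ occurs $N_i-[i=1]$ times. This is the table. The formulas for $N_4$ and $N_5$ are Theorems \ref{thm:N4} and \ref{thm:N5} below. For $p=5$ one inserts there $\eta(5)=\eta(-15)=0$, $\chi=(-1)^m$, $\lambda_q=-1-(-1)^m$ and $A_q=q$. \hfill$\square$

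\section{Computation of $N_4$}\label{sec:N4}

The group $U$ acts freely by multiplication on the tuples $(z_1,\dots,z_5)\in U^5$ with sum zero. Call an orbit a \emph{pentagon} with \emph{sides} $z_i$. We may normalize any one side to be $-1$. Let $T$ be the number of pentagons, and $Q$ the number of those with $z_1=z_2$.

\begin{lemma}\label{lem:types}
With $k_1=1-\eta(5)-\delta$ and $k_2=1-\eta(-15)-\delta$, we have
\[
T=120N_5+60N_4+10k_1+15k_2+\delta,\qquad Q=6N_4+3k_1+3k_2+\delta .
\]
\end{lemma}

\begin{proof}
We sort the pentagons by their number of distinct sides.

\emph{Four or five.} A member of $\cF$ with four roots in $U$ has its fifth root there too, as its constant term lies in $U$. Conversely, $\prod_i(z-z_i)\in\cF$ for every tuple in $U^5$ with sum zero. Ordering the roots in \eqref{eq:F}, we get $120N_5$ pentagons with five distinct sides and $60N_4$ with four. By symmetry, one tenth of the latter have $z_1=z_2$.

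\emph{At most two.} Here $ju+(5-j)v=0$ with $u,v\in U$ and $j\in\{1,2\}$. Taking norms gives $j^2=(5-j)^2$, so $p=5$, and then $u=v$. Thus there are $\delta$ such pentagons, with all sides equal.

\emph{Three.} There are $r(3)=1-\eta(5)$ pentagons with $z_1=z_2=z_3$, and $r(1/2)=1-\eta(-15)$ with $z_1=z_2$ and $z_3=z_4$. Of these, $k_1$ and $k_2$ respectively have three distinct sides. The five indices have $10$ partitions of shape $3+1+1$ and $15$ of shape $2+2+1$. For each shape, three partitions put $1$ and $2$ in the same block.
\end{proof}

\begin{theorem}\label{thm:N4}
We have $Q=q+2+\lambda_q$ and
\[
6N_4=q-4+3\eta(5)+3\eta(-15)+\lambda_q+5\delta .
\]
\end{theorem}

\begin{proof}
Taking $z_1=z_2=-1$ and $z_3=-u$ gives $Q=\sum_{u\in U}r(2+u)$. The element $2+u$ is nonzero and has norm $2x+5$, where $x=u+\bar u$. By Lemmas \ref{lem:two} and \ref{lem:r} and by \eqref{eq:quad},
\[
Q=\sum_x\big(1-\eta(x^2-4)\big)\big(1-\eta((2x+5)(2x+1))\big)=q+2+\lambda_q .
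\]
Now apply Lemma \ref{lem:types}.
\end{proof}

\section{Computation of $N_5$}\label{sec:N5}

It remains to find $T$. Put
\[
V=\sum_{x,y}h(xy)\,h\big((1-x)(1-y)\big).
\]
The following lemma takes the place of the coding theory in \cite{XY}. It rests on the complementarity in Lemma \ref{lem:two}, which also lies behind the relation between the duals of the Melas and Zetterberg codes \cite{GV}.

\begin{lemma}\label{lem:T}
$T=q^2+(4-2\chi)q+4-V$.
\end{lemma}

\begin{proof}
Take $z_5=-1$ and put $\xi=z_1+z_2$, so that $z_3+z_4=1-\xi$. The norm takes each nonzero value $q+1$ times, so $\sum_{\xi\in\F_{q^2}}h(\xi\bar\xi)=-(q+1)$. Lemma \ref{lem:r} now gives
\[
T=\sum_{\xi\in\F_{q^2}}r(\xi)\,r(1-\xi)=q^2+2(q+1)+2q(1-\chi)+W,
\]
where
\[
W=\sum_{\xi\in\F_{q^2}}h(\xi\bar\xi)\,h\big((1-\xi)(1-\bar\xi)\big).
\]
Both $W$ and $V$ have the summand $h(g(0))h(g(1))$, with $g=(X-\xi)(X-\bar\xi)$ in $W$ and $g=(X-x)(X-y)$ in $V$. By Lemma \ref{lem:two}, every monic quadratic $g\in\F_q[X]$ occurs exactly twice in $W+V$. As $g$ runs over these quadratics, $(g(0),g(1))$ runs once over $\F_q\times\F_q$. Hence $W+V=2\big(\sum_th(t)\big)^2=2$.
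\end{proof}

\begin{lemma}\label{lem:V}
$V=A_q+2\chi q+3$.
\end{lemma}

A direct proof is given in the Appendix. Here we show that the lemma is equivalent to the following result of \cite[Theorem 0.1 and Proposition 4.12]{PTV}. Let $Y\subset\bP^4$ be the surface on which the first and fourth elementary symmetric functions of $x_1,\dots,x_5$ vanish. Then
\begin{equation}\label{eq:PTV}
\#Y(\F_q)=q^2+(6+4\chi)q+1+A_q .
\end{equation}
(The count is usually stated for the blow-up of $Y$ at ten rational nodes, which has $10q$ more points.)

\begin{proof}[Proof of Lemma \ref{lem:V} from \eqref{eq:PTV}]
A point of $Y$ with a zero coordinate has two or three of them, so there are $10(q-2)+10$ such points. For the other points take $x_5=-1$. Let $\rho(x,y)$ be the number of $(x_1,x_2)\in(\F_q^*)^2$ with $x_1+x_2=x$ and $x_1^{-1}+x_2^{-1}=y$. If $xy\ne0$, then $x_1x_2=x/y$, so $\rho(x,y)=1+h(xy)$. Also $\rho(0,0)=q-1$, and $\rho$ vanishes elsewhere. Since
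\[
\sum_{x,y\ne0,1}h(xy)=\sum_{x\ne0,1}\big(-1-h(x)\big)=3-q+\chi,
\]
we obtain
\begin{align*}
\#Y(\F_q)&=10(q-1)+\sum_{x,y}\rho(x,y)\,\rho(1-x,1-y)\\
&=10(q-1)+2(q-1)(1+\chi)+(q-2)^2+2(3-q+\chi)+V\\
&=q^2+(6+2\chi)q-2+V .
\end{align*}
Compare this with \eqref{eq:PTV}.
\end{proof}

\begin{theorem}\label{thm:N5}
$120N_5=q^2-(6+4\chi)q+16-20\eta(5)-15\eta(-15)-10\lambda_q-A_q-26\delta$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:types} gives $120N_5=T-10Q+20k_1+15k_2+9\delta$. Here $Q=q+2+\lambda_q$, and $T=q^2+4(1-\chi)q+1-A_q$ by Lemmas \ref{lem:T} and \ref{lem:V}.
\end{proof}

\section{Concluding remarks}\label{sec:con}

Theorem \ref{main} is now proved. All its arithmetic comes from the single function $r$: the number $b_3$ from $r(1)$, the symbols $\leg5p$ and $\leg{-15}p$ from $r(3)$ and $r(1/2)$, the term $\lambda_q$ from $\sum_{u\in U}r(2+u)$, and the term $A_q$ from $\sum_{\xi\in\F_{q^2}}r(\xi)r(1-\xi)$. The Appendix is needed only if one does not wish to quote \eqref{eq:PTV}. It does not use the condition $\gcd(5,q+1)=1$, so it also reproves \eqref{eq:PTV} for all $p\ge5$.

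\section{Appendix: evaluating $V$ without the K3 surface}\label{appen}

We prove Lemma \ref{lem:V} by comparing $V$ with a character sum on an elliptic curve. Both will be expressed through
\[
S=\eta(-2)\sum_{u,v}\eta\big((u^2-1)(v^2-64^2)(u+v+33)\big)+q\,[p=7].
\]
The link between $Y$ and complex multiplication by $\Q(\sqrt{-15})$ is known \cite{Liv,PTV}. Our computation is modelled on Iwata's evaluation \cite{Iwata} of a lattice Green function by Bailey's product formula \cite{Bailey}. The substitution in Lemma \ref{lem:prod} comes from a known elliptic fibration of a Kummer surface \cite{KS}. A similar character sum argument for other surfaces appears in \cite{AOP}.

\subsection{A change of variables}

\begin{lemma}\label{lem:VS}
$V=S+(\chi-1)q+3$.
\end{lemma}

\begin{proof}
Put $w=x(1-x)$. The terms of $V$ with $y=1$ vanish. In the others write $y=s/(1+s)$ with $s\ne-1$. The summand becomes
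\[
\eta(w)\,\eta\big(s((4-x)s+4)(4s+3+x)\big).
\]
At $s=-1$ this equals $\eta(w^2)$, so admitting $s=-1$ adds $q-2$ to the sum. For $x\ne4$, the substitution $z=4(4-x)s$ and the identity $(4-x)(3+x)=w+12$ give
\[
\sum_s\eta\big(s((4-x)s+4)(4s+3+x)\big)=\sum_z\eta\big(z(z+16)(z+w+12)\big).
\]
For $x=4$ we have $w=-12$, the left side is $-1+q\,[p=7]$, and the right side is $-1$. Note that $\eta(-12)=1$ when $p=7$. Each $w$ arises from $1+\eta(1-4w)$ values of $x$, so
\[
V+q-2=q\,[p=7]+\sum_{w,z}\big(1+\eta(1-4w)\big)\,\eta\big(wz(z+16)(z+w+12)\big).
\]
In the part coming from the term $1$, sum over $w$ first. By \eqref{eq:quad} the result is $1+q\eta(-48)=1+\chi q$. In the other part put $w=(u+1)/8$ and $z=(v-64)/8$. It becomes $S-q\,[p=7]$.
\end{proof}

Thus Lemma \ref{lem:V} amounts to
\begin{equation}\label{eq:goal}
S=A_q+(1+\chi)q .
\end{equation}

\subsection{A product formula}

Let $R$ be $\F_q\times\F_q$ or $\F_{q^2}$, and put $\varepsilon=1$ or $-1$ accordingly. Write $x\mapsto x'$ for the nontrivial automorphism of $R$ over $\F_q$, and put $\Nm(x)=xx'$ and $\tr(x)=x+x'$.

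\begin{lemma}\label{lem:prod}
Let $a,b\in R$ with $a\ne0$, and suppose that $b$ and $D=a^2-4b$ are invertible. Then the sum $P=\sum_{x\in R}\eta(\Nm(x^3+ax^2+bx))$ satisfies
\[
P=\varepsilon\,\eta(-2)\sum_{u,v}\eta\Big(\big(u^2-\Nm(D)\big)\big(v^2-\Nm(4b)\big)\big(u+v+\Nm(a)\big)\Big)+q\,\eta(\Nm(a))\,[b\in\F_qa^2].
\]
\end{lemma}

\begin{proof}
Let $G$ be a set of representatives of $R^*/\F_q^*$. The norm is surjective, so $\sum_{\mu\in G}\eta(\Nm(\mu))=0$. Hence for every $y\in R$, including $y=0$,
\[
\eta(\Nm(y))=\sum_{\mu\in G}\eta(\Nm(\mu))\,[y\in\F_q\mu].
\]
Only invertible $x$ contribute to $P$. Write $x=t\xi$ with $t\in\F_q^*$ and $\xi\in G$, and take $y=x+a+b/x$. Since $y\in\F_q\mu$ means $\mu'y=\mu y'$, we get $P=\sum_{\mu,\xi\in G}\eta(\Nm(\mu))\,n(\mu,\xi)$, where $n(\mu,\xi)$ counts the roots $t\in\F_q^*$ of
\[
(\mu'\xi-\mu\xi')\,t^2+(\mu'a-\mu a')\,t+(\mu'b/\xi-\mu b'/\xi')=0 .
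\]
Fix $\theta\in R^*$ with $\theta'=-\theta$. Then $\theta^2\in\F_q$ and $\eta(\theta^2)=\varepsilon$. After division by $\theta$, the equation has coefficients in $\F_q$ and discriminant $\theta^{-2}\Nm(\mu)\Delta$, where
\[
\Delta=\tr(D\mu'/\mu)+\tr(4b\xi'/\xi)-2\Nm(a).
\]
So it has $1+\varepsilon\eta(\Nm(\mu)\Delta)$ roots in $\bP^1(\F_q)$, and $q$ more if it vanishes identically. The latter means that $\xi=\mu$, $a\in\F_q\mu$ and $b\in\F_q\mu^2$. This holds for one pair $(\mu,\xi)$ if $b\in\F_qa^2$, and for none otherwise. For each $\mu$, the root $t=0$ occurs for exactly one $\xi$, and so does $t=\infty$. Contributions independent of $\mu$ cancel in the sum over $\mu$, and we are left with
\[
P=\varepsilon\sum_{\mu,\xi\in G}\eta(\Delta)+q\,\eta(\Nm(a))\,[b\in\F_qa^2].
\]
By Hilbert's Theorem 90, $D\mu'/\mu$ runs once over the elements of norm $\Nm(D)$, and $4b\xi'/\xi$ over those of norm $\Nm(4b)$. Call their traces $-2u$ and $-2v$. Lemma \ref{lem:two} gives
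\[
\sum_{\mu,\xi\in G}\eta(\Delta)=\sum_{u,v}\big(1+\varepsilon\eta(u^2-\Nm(D))\big)\big(1+\varepsilon\eta(v^2-\Nm(4b))\big)\,\eta\big(-2(u+v+\Nm(a))\big).
\]
The last factor sums to zero over $u$, and also over $v$. So only the product of all three characters survives.
\end{proof}

\subsection{An elliptic curve with complex multiplication}

Consider the curve
\[
E:\ y^2=x^3+ax^2+bx,\qquad a=-3(3+2\sqrt5),\quad b=24(3+\sqrt5).
\]
Here $a^2=9(29+12\sqrt5)$ and $D=-27+12\sqrt5$. The norms of $D$, $4b$ and $a$ to $\Q$ are $3^2$, $(3\cdot64)^2$ and $-3\cdot33$. On replacing $(u,v)$ by $(-3u,-3v)$, the first term in Lemma \ref{lem:prod} therefore becomes $\varepsilon\chi(S-q\,[p=7])$.

Suppose first that $p=5$. Take $R=\F_q\times\F_q$ and read $\sqrt5$ as $0$, so that $a=1$, $b=2$ and the three norms are as above. Lemma \ref{lem:prod} gives $P=\chi S+q$. The curve $y^2=x^3+x^2+2x$ has six points over $\F_5$, so its Frobenius eigenvalues are $\pm\sqrt{-5}$. By \eqref{eq:hasse}, $P=\big((\sqrt{-5})^m+(-\sqrt{-5})^m\big)^2=2(1+\chi)q$. Hence $S=(2+\chi)q$, which is \eqref{eq:goal}.

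Now let $p\ge7$. Take $R=\F_q[X]/(X^2-5)$ and read $\sqrt5$ as $X$, so that $\varepsilon=\eta(5)$. Since $3\cdot12-29=7$, we have $b\in\F_qa^2$ exactly when $p=7$, and then $\Nm(a)=-99=-15$. So Lemma \ref{lem:prod} gives
\begin{equation}\label{eq:SP}
S=\eta(-15)\,P .
\end{equation}

To find $P$ we use two classical facts about the ring of integers $\cO$ of $K=\Q(\sqrt{-15})$.
\begin{itemize}
\item An elliptic curve with $j=-(191025+85995\sqrt5)/2$ has endomorphism ring $\cO$ over $\mathbb{C}$ \cite[Ch.~II, \S6]{Sil2}.
\item (Deuring; see \cite[Ch.~13, Theorem 12]{Lang}.) Suppose such a curve has good reduction at a prime above $p$. If $p$ is inert in $K$, the reduction is supersingular, that is, $p$ divides its Frobenius trace. If $p$ splits in $K$, the reduction is not supersingular and has endomorphism ring $\cO$.
\end{itemize}
The prime $p$ splits in $K$ exactly when $\leg{-15}p=\leg p{15}=1$.

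The invariant $j(E)=256(a^2-3b)^3/(b^2D)$ has the stated value. The norm of $b^2D$ has only the prime factors $2$ and $3$, so the two square roots of $5$ in $\F_{p^2}$ give two good reductions $E_+$ and $E_-$. The point $(0,0)$ has order $2$. With $\kappa=1+\sqrt5$ the equation of $E$ reads
\[
y^2=(x-\kappa^2)^3+(3x-\kappa^3)^2,
\]
so the line $y=3x-\kappa^3$ meets the curve in a point of order $3$. Hence the number of points of $E_\pm$ over any finite field containing $\sqrt5$ is divisible by $6$.

\begin{lemma}\label{lem:frob}
Over $\F_{p^2}$, both $E_+$ and $E_-$ have the Frobenius eigenvalues $\gamma_1,\gamma_2$, where $\gamma_i=\leg p3p$ if $p$ is inert in $K$, and $\gamma_i=\leg p3\beta_i$ if $p$ splits.
\end{lemma}

\begin{proof}
The eigenvalues have product $p^2$, and their sum $t$ satisfies $|t|\le2p$ and $t\equiv p^2+1\equiv2\pmod6$. If $p$ is inert, then $p\mid t$, and this forces $t=2\leg p3p$.

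Suppose that $p\cO=\mathfrak p\bar{\mathfrak p}$. The units of $\cO$ are $\pm1$. So an element of $\cO$ of norm $p^2$ other than $\pm p$ generates $\mathfrak p^2$ or $\bar{\mathfrak p}^2$, and is unique up to sign and conjugation. By Deuring's theorem the Frobenius is such an element. So is $\beta_1$, because in the last two cases of \eqref{eq:Ap} we have $4p^2-A_p^2=15B^2$ with $B=2xy+y^2$ and $B=x^2-y^2$ respectively, and $B\ne0$ as $p\ge7$ is prime. Hence $t=\pm A_p$. Finally, $A_p$ equals $2p-15y^2$ or $2p-3(x-y)^2$, so $A_p\equiv2p\pmod3$. The sign is therefore $\leg p3$.
\end{proof}

\noindent{\bf Direct proof of Lemma \ref{lem:V}.} It remains to check \eqref{eq:goal} for $p\ge7$. By \eqref{eq:SP} we must show that $\eta(-15)P=A_q+(1+\chi)q$. We apply \eqref{eq:hasse} and Lemma \ref{lem:frob}, recalling that $A_q=p^m+(-p)^m$ when $p$ is inert.

(i) Let $m$ be even. Then $\chi=\eta(-15)=1$ and $R\cong\F_q\times\F_q$, so $P$ is the product of the sums for $E_+$ and $E_-$. Thus $P=(\gamma_1^{m/2}+\gamma_2^{m/2})^2=A_q+2q$.

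(ii) Let $m$ be odd and $\leg5p=-1$, so that $\eta(-15)=-\chi$. Then $R\cong\F_{q^2}$, whose quadratic character is $\eta\circ\Nm$, and $P=-\gamma_1^m-\gamma_2^m$. If $\chi=-1$, then $p$ splits and $P=A_q$. If $\chi=1$, then $p$ is inert, $A_q=0$ and $P=-2q$.

(iii) Let $m$ be odd and $\leg5p=1$, so that $\eta(-15)=\chi$. Again $P$ is the product of the sums for $E_+$ and $E_-$. These curves are defined over $\F_p$, where their Frobenius traces $t_\pm$ satisfy $t_\pm^2=\gamma_1+\gamma_2+2p$ and $t_\pm\equiv p+1\pmod3$. If $\chi=-1$, then $p$ is inert and $t_\pm=0$, so $P=0=A_q$. If $\chi=1$, then $p$ splits and the congruence forces $t_+=t_-$. With $\pi,\bar\pi$ the common eigenvalues over $\F_p$, we get $P=(\pi^m+\bar\pi^m)^2=\gamma_1^m+\gamma_2^m+2q=A_q+2q$.

The required identity holds in every case. \hfill$\square$

\end{document}
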